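\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmHSS}{Theorem HSS}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\qq}{\mathbf q}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\zz}{\mathbf z}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\mm}{\mathbf m}
\newcommand{\ee}{\mathbf e}
\newcommand{\WWW}{W_{\MM}^{\theta}(\Psi)}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

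\begin{document}
\title[The Baker--Schmidt problem with singular Hessian]{The generalised Baker--Schmidt problem on hypersurfaces with singular Hessian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hussain, Schleischitz and Simmons proved the convergence part of the Generalised Baker--Schmidt Problem, for inhomogeneous dual approximation with an arbitrary non-monotonic multivariable approximating function, on hypersurfaces of $\R^n$ with nonsingular Hessian. We determine how far this curvature hypothesis can be weakened. Rank two suffices, in any codimension, and for a nondegenerate analytic hypersurface it is necessary if all dimension functions and all smooth shifts are allowed. For Lebesgue measure the theorem holds on every such hypersurface other than a cone over a planar curve. For $\HH^s$ with $n-2<s<n-1$ it holds on every one other than a cone over a conic. Each excluded hypersurface has an affine image on which the theorem fails. The corresponding upper bound for Hausdorff dimension holds with no exceptions.
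\end{abstract}
\maketitle

\section{Introduction: dual approximation without monotonicity}

Fix $n\ge2$. A \emph{multivariable approximating function} is any map $\Psi:\Z^n\to[0,\infty)$ that tends to zero as $\|\qq\|=\max_i|q_i|\to\infty$. Given a submanifold $\MM\subset\R^n$ of dimension $k<n$ and a function $\theta:\MM\to\R$, we study the set
\[
\WWW=\{\xx\in\MM:\ |\qq\cdot\xx-p-\theta(\xx)|<\Psi(\qq)\text{ for infinitely many }(p,\qq)\in\Z\times\Z^n\}.
\]
We measure it by the Hausdorff measure $\HH^f$, where $f$ is a \emph{dimension function}: continuous, nondecreasing, and zero only at $0$. Call $f$ \emph{admissible} if $r^{1-k}f(r)$ is nondecreasing, while $r^{-k}f(r)$ is nonincreasing and unbounded. The Generalised Baker--Schmidt Problem (GBSP), in the form posed in \cite{HSS}, asks whether for nondegenerate $\MM$ and admissible $f$ the measure $\HH^f(\WWW)$ is zero or infinite according as
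\begin{equation}\label{series}
\sum_{\qq\in\Z^n\setminus\{\mathbf 0\}}\|\qq\|^{k}\Psi(\qq)^{1-k}f\Big(\frac{\Psi(\qq)}{\|\qq\|}\Big)
\end{equation}
converges or diverges. Terms with $\Psi(\qq)=0$ are omitted. We say that \emph{the convergence part holds} for $(\MM,\theta,f)$ if $\HH^f(\WWW)=0$ for \emph{every} multivariable approximating function $\Psi$ for which \eqref{series} converges. Our starting point is the main result of \cite{HSS}.

\begin{thmHSS}
Let $\MM\subset\R^n$ be the graph of a $C^2$ function $g$ of $n-1$ variables, and let $\theta$ be $C^2$. The convergence part holds provided that
\begin{itemize}
\item[(I)] for some $s<2(n-2)$ one has $f(xy)\lesssim x^sf(y)$ whenever $y<1<x$;
\item[(II)] $\nabla^2g$ is nonsingular outside an $\HH^f$-null set.
\end{itemize}
\end{thmHSS}

Allowing every $\Psi$ changes the nature of the question. The function may be concentrated on those $\qq$ that give hyperplanes almost tangent to $\MM$, and nondegeneracy is then not enough. On the curve $(x,x^2,x^3)$, for instance, \eqref{series} gives the correct Hausdorff dimension when $\Psi$ is a power of $\|\qq\|$, but not for general $\Psi$ (Example~\ref{cubic}). In this paper we identify the geometric obstructions for hypersurfaces.

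\smallskip
\noindent\textbf{Notation.} We put
\[
\rho_\qq=\Psi(\qq)/\|\qq\|,\qquad G(r)=r^{1-k}f(r),
\]
so that \eqref{series} equals $\sum\|\qq\|G(\rho_\qq)$. For $f(r)=r^s$ we write $\HH^s$. The Lebesgue measure of a set $S$ is $|S|$. The relation $A\lesssim B$ means $A\le CB$ with $C$ depending only on the data fixed in the argument, and $A\asymp B$ means $A\lesssim B\lesssim A$. A \emph{nondegenerate analytic hypersurface} is a connected real analytic hypersurface not contained in a hyperplane.

\subsection{Historical progression}
The following results concern monotonic approximating functions.
\begin{itemize}
\item[1970--83.] Baker and Schmidt \cite{BS} and Bernik \cite{Bernik} found the Hausdorff dimension on Veronese curves for $\Psi(\qq)=\|\qq\|^{-\tau}$. R.~C.~Baker \cite{Baker} treated planar curves.
\item[1989.] Dodson, Rynne and Vickers \cite{DRV} found it, for the same functions, on manifolds with at least two nonzero principal curvatures in every normal direction.
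\item[2006--13.] The divergence part was proved on nondegenerate manifolds in \cite{BDV}, and with shifts and weights in \cite{BBV}.
\item[2015--18.] Convergence theorems for Hausdorff measure were obtained on the parabola \cite{Hussain} and on planar curves \cite{Huang,BHH}.
\end{itemize}
For arbitrary multivariable $\Psi$ the closest results are these.
\begin{itemize}
\item[2018.] Theorem HSS.
\item[2019.] Its authors showed in \cite{HSS2} that the convergence part fails on the parabola for $\HH^s$, $0<s\le1$.
\item[2023.] Hussain and Schleischitz \cite{HS} extended Theorem HSS to higher codimension, assuming that the second fundamental form is nonsingular in every normal direction. In codimension at least two this forces $k$ to be even and at least $n/2$.
\end{itemize}

\subsection{Statements and corollaries of the results}
For $\xx\in\MM$ let $\rk(\xx)$ be the least rank of the second fundamental form at $\xx$ in a nonzero normal direction. If $\MM$ is the graph of a map $g$ with values in $\R^{n-k}$, this is the least rank of $\nabla^2(\uu\cdot g)$ over $\uu\neq\mathbf 0$.

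\begin{theorem}\label{thm1}
Let $\MM$ and $\theta$ be $C^2$, with $\MM$ of any codimension. The convergence part holds for $(\MM,\theta,f)$ in each of the following cases.
\begin{itemize}
\item[(a)] $\rk\ge3$ outside an $\HH^f$-null set.
\item[(b)] $\rk\ge2$ outside an $\HH^f$-null set, and $f(r)\lesssim r^{k-2+\epsilon}$ near $0$ for some $\epsilon>0$.
\end{itemize}
\end{theorem}

Every admissible $f$ satisfies the growth condition in (b). So for admissible $f$, and for every $f$ when $n\ge4$, condition (I) can be deleted from Theorem HSS. Since a nonzero symmetric matrix of trace zero has rank at least two, Theorem~\ref{thm1} also applies to the graph of any linearly independent harmonic quadratic forms. This gives examples in every codimension up to $k(k+1)/2-1$.

Our main results concern the hypersurfaces that remain. There are three nested classes to distinguish. A nondegenerate analytic hypersurface is \emph{developable} if $\rk\le1$ everywhere. It is a \emph{cone over a planar curve} if some nonempty open part of it is defined by
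\[
\big(L_0(\xx):L_1(\xx):L_2(\xx)\big)\in\mathcal C,
\]
where $L_0,L_1,L_2$ are linearly independent affine functions and $\mathcal C$ is an analytic arc in the real projective plane. This includes cylinders over planar curves and, when $n=2$, the curves themselves. It is a \emph{cone over a conic} if $\mathcal C$ can be taken to be an arc of a conic.

\begin{theorem}\label{thm2}
Let $\MM\subset\R^n$ be a nondegenerate analytic hypersurface, $n\ge2$. Let $\theta$ be analytic, or merely $C^2$ if $n=2$. Let $0<\sigma<1$ and $s=n-2+\sigma$.
\begin{itemize}
\item[(a)] If $\MM$ is not a cone over a conic, the convergence part holds for every dimension function with $\log f(r)/\log r\to s$ as $r\to0$. In particular it holds for $\HH^s$.
\item[(b)] If $\MM$ is not a cone over a planar curve and $\theta$ is constant, the convergence part holds for $\HH^{n-1}$.
\item[(c)] For every $\MM$, we have $\HH^s(\WWW)=0$ whenever
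\begin{equation}\label{logseries}
\sum_{\qq\ne\mathbf 0}\|\qq\|\,(\log\|\qq\|)^{\kappa}\rho_\qq^{\sigma}<\infty
\end{equation}
for some $\kappa>2$. If $\theta=0$, any $\kappa>1$ suffices.
\end{itemize}
\end{theorem}

None of the geometric hypotheses can be weakened, and the threshold $\kappa=1$ is exact.

\begin{theorem}\label{thm3}
Let $\MM$ be a nondegenerate analytic hypersurface, and let $s,\sigma$ be as above.
\begin{itemize}
\item[(a)] If $\MM$ is a cone over a conic, there are an affine image $\MM'$ of $\MM$ and a function $\Psi$ such that \eqref{logseries} holds with $\kappa=1$ and $\HH^s(W^0_{\MM'}(\Psi))=\infty$.
\item[(b)] If $\MM$ is a cone over a planar curve, there are an affine image $\MM'$ and a function $\Psi$ such that $\sum\Psi(\qq)<\infty$ and $\HH^{n-1}(W^0_{\MM'}(\Psi))>0$.
\item[(c)] If $\MM$ is developable, the convergence part fails for $(\MM,\theta,f)$ for some $\theta\in C^\infty$ and some admissible $f$.
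\end{itemize}
\end{theorem}

Affine images are always taken under invertible maps. Together the three theorems give a classification.

\begin{corollary}\label{class}
Let $\MM\subset\R^n$ be a nondegenerate analytic hypersurface and $n-2<s<n-1$. The convergence part holds
\begin{itemize}
\item[(i)] on $\MM$, for all admissible $f$ and all $\theta\in C^2$, if and only if $\MM$ is not developable;
\item[(ii)] on all affine images of $\MM$, for $\HH^{n-1}$ and all constant $\theta$, if and only if $\MM$ is not a cone over a planar curve;
\item[(iii)] on all affine images of $\MM$, for $\HH^s$ and all analytic $\theta$, if and only if $\MM$ is not a cone over a conic.
\end{itemize}
\end{corollary}

For (i), note that if $\MM$ is not developable then $\{\rk\le1\}$ is a proper analytic subset. It is $\HH^f$-null when $G(r)\to0$. If $G(r)\not\to0$, then \eqref{series} converges only for finitely supported $\Psi$, and $\WWW$ is empty.

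Since $\rho_\qq\le1/\|\qq\|$ for large $\qq$, any increase of $\sigma$ absorbs the logarithm in \eqref{logseries}. Hence the exceptions do not affect Hausdorff dimension.

\begin{corollary}\label{dim}
For $\MM$ and $\theta$ as in Theorem~\ref{thm2} and every $\Psi$,
\[
\dim_\HH\WWW\le n-2+\inf\Big\{\sigma>0:\ \sum_{\qq\ne\mathbf 0}\|\qq\|\rho_\qq^\sigma<\infty\Big\}.
\]
\end{corollary}

\begin{remark}
Theorem~\ref{thm2}, unlike Theorem~\ref{thm1}, is proved only for analytic hypersurfaces. We do not decide which individual members of an exceptional affine class fail. That depends on arithmetic, as Example~\ref{circles} shows.
\end{remark}

As in \cite{HSS}, we decompose according to the size of the gradient of the linear form. For Theorem~\ref{thm1} this is enough. Its rank condition goes back to \cite{DRV}, and a similar one appears for simultaneous approximation in \cite{Simmons}. On a developable hypersurface a single $\qq$ can cost far more than its term in \eqref{series}, and the offending forms must be counted. We do this in Section~\ref{count}. The count combines a duality argument in the manner of Huxley \cite{Huxley}, the determinant method of Bombieri and Pila \cite{BP}, and the nondivergence estimate of Kleinbock and Margulis \cite{KM}. The last is applied to the lattice of integral quadratic forms, in the spirit of the linearisation technique of Dani and Margulis \cite{DM}.

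\section{Proof of Theorem \ref{thm1}}

\subsection{Preliminaries}
The \emph{$f$-cost} of a family of sets is the sum of $f$ over their diameters. By the Hausdorff--Cantelli lemma, if $S_1,S_2,\dots$ have covers of finite total $f$-cost, then $\limsup S_i$ is $\HH^f$-null. Lipschitz maps between Euclidean spaces preserve $\HH^f$-null sets \cite[\S2.1]{HSS}, so we may work in local coordinates, on countably many closed boxes.

We often use the following \emph{volume bound}. Let $D\subset\R^k$ be a box whose sides are $\gtrsim b$. If the $b$-neighbourhood in $D$ of a set $S\subset D$ has measure $V$, then $S$ is covered by $\lesssim Vb^{-k}$ sets of diameter at most $b$. To see this, take a maximal $b$-separated subset of $S$.

\begin{lemma}\label{cover}
Let $B\subset\R^k$ be a fixed box and $\nu\ge1$. Let $h\in C^2(B)$ satisfy $|\nabla h|,|\nabla^2h|\lesssim1$ and
\begin{equation}\label{sublevel}
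|\{\xx\in B:|\nabla h(\xx)|\le\beta\}|\lesssim\beta^\nu\qquad(\beta>0).
\end{equation}
Let $Q\ge1$, $0<\rho\le1/Q$ and $0<b\le1$.
\begin{itemize}
\item[(i)] The set $\{|\nabla h|\le b\}$ is covered by $\lesssim b^{\nu-k}$ sets of diameter at most $b$.
\item[(ii)] The set $\{\dist(Qh,\Z)<Q\rho,\ |\nabla h|>b\}$ is covered by
\[
\lesssim\Big(Q+\sum_{b\le\beta\le1}\beta^{\nu-2}\Big)\rho^{1-k}
\]
sets of diameter at most $\rho$, where $\beta$ runs over powers of two.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the volume bound, since $|\nabla h|\lesssim b$ on the $b$-neighbourhood of the set.

On the $\rho$-neighbourhood of the set in (ii) we have $\dist(Qh,\Z)\le CQ\rho$ and $|\nabla h|>b-C\rho$ for a constant $C$. The part where $|\nabla h|\le C\rho$ has measure $\lesssim\rho$. On the rest, $|\nabla h|>b/2$.

Let $\beta$ be a power of two with $b/2<\beta\lesssim1$. Cut $B$ into boxes with sides $\asymp\beta$, so small that $\nabla h$ varies by at most $\beta/(4k)$ on each. By \eqref{sublevel}, $\lesssim\beta^{\nu-k}$ of them meet $\{\beta/2<|\nabla h|\le\beta\}$. On such a box some derivative $\partial_ih$ has size $\asymp\beta$ throughout. Along a segment parallel to the $i$th axis, $Qh$ is therefore monotonic, with slope of size $\asymp Q\beta$ and range of length $\lesssim Q\beta^2$. So $\dist(Qh,\Z)\le CQ\rho$ holds on a part of the segment of length $\lesssim(1+Q\beta^2)\rho/\beta$. The neighbourhood thus has measure
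\[
\lesssim\rho+\sum_\beta\beta^{\nu-k}\beta^{k-1}(1+Q\beta^2)\frac\rho\beta\lesssim\Big(Q+\sum_{b\le\beta\le1}\beta^{\nu-2}\Big)\rho,
\]
and the volume bound gives (ii).
\end{proof}

\subsection{The covering argument}
Let $\nu=3$ in case (a) and $\nu=2$ in case (b). It suffices to treat a neighbourhood of a point where $\rk\ge\nu$. Write $\MM$ there as the graph of $g$ over a box $B$ with centre $\xx_0$. For $\qq=(\qq',\qq'')\in\Z^k\times\Z^{n-k}$ with $Q=\|\qq\|$ large, put $\rho=\rho_\qq$ and
\[
h(\xx)=\big(\qq'\cdot\xx+\qq''\cdot g(\xx)-\theta(\xx)\big)/Q.
\]

We check \eqref{sublevel}. If $\|\qq''\|\le cQ$ for a small constant $c$, then $|\nabla h|\gtrsim1$ and there is nothing to prove. Otherwise let $A=\nabla^2(\qq''\cdot g)(\xx_0)/Q$. By compactness, $A$ has $\nu$ eigenvalues of modulus at least $2c_1$, with $c_1>0$ independent of $\qq$. For $B$ small and $Q$ large, $\|\nabla^2h-A\|\le c_1$ on $B$ in operator norm. Then $|\nabla h(\xx)-\nabla h(\xx')|\ge c_1|\xx-\xx'|$ whenever $\xx-\xx'$ lies in the span of the corresponding $\nu$ eigenvectors. Fubini's theorem gives \eqref{sublevel}.

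We must cover $\{\dist(Qh,\Z)<Q\rho\}$. In case (a), Lemma~\ref{cover} with $b=\rho$ gives a cover of cost $\lesssim QG(\rho)$. In case (b) take $b=Q^{-(n+1)/\epsilon}$. The cost is then
\[
\lesssim b^{2-k}f(b)+(Q+\log Q)G(\rho)\lesssim Q^{-n-1}+QG(\rho).
\]
Both bounds are summable over $\qq$ when \eqref{series} converges. \qed

\section{Lines almost tangent to a planar curve}\label{count}

In this section $I$ is a compact interval, $g$ is analytic near $I$ with $g''\ne0$, and $\theta\in C^2(I)$. For $\vv=(v_0,v_1,v_2)$ put $\ell_\vv(x)=v_0+v_1x+v_2g(x)$. Fix $C_0\ge1$. Let $T(Q,\delta)$ be the set of $x\in I$ for which there is $\vv\in\Z^3$ such that $F=\ell_\vv-\theta$ satisfies
\[
Q/C_0\le|v_2|\le C_0Q,\qquad F'(x)=0,\qquad|F(x)|\le C_0Q\delta^2.
\]
Let $N(Q,\delta)$ be the least number of intervals of length $\delta$ that cover $T(Q,\delta)$.

\begin{proposition}\label{prop}
Let $Q$ be large and $0<\delta\le1/Q$.
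\begin{itemize}
\item[(i)] $N(Q,\delta)\lesssim Q\log Q$. If $\theta=0$, then $N(Q,\delta)\lesssim Q$.
\item[(ii)] Suppose that the graph of $g$ does not lie on a conic. For each $\eta\in(0,\frac12]$ there is $c>0$ such that $N(Q,\delta)\lesssim Q^{1-c}$ whenever $\delta\le Q^{-1-\eta}$.
\end{itemize}
\end{proposition}

\subsection{Proof of part (i)}
We treat the two signs of $v_2$ separately. Replacing $(\vv,\theta)$ by $(-\vv,-\theta)$ if necessary, we may assume that all the functions $F$ have $F''>0$ and $F''\asymp Q$ on $I$. Let $A$ be a large constant. Let $x_1<\dots<x_N$ be a maximal $A\delta$-separated subset of $T(Q,\delta)$, with vectors $\vv_i$ and functions $F_i$. It suffices to bound $N$. For $j\ne i$, Taylor's formula gives
\begin{equation}\label{convex}
F_j(x_i)\gtrsim A^2Q\delta^2,\qquad\text{whereas}\qquad F_i(x_i)\le C_0Q\delta^2.
\end{equation}
So no $F_i$ is a convex combination of the others. Hence \emph{the points $\vv_i$ are distinct and no three are collinear}.

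For $x\in I$ and $\delta\le w\lesssim1$ define
\[
D_{x,w}\vv=\big(\ell_\vv(x)/w,\ \ell_\vv'(x),\ w\ell_\vv''(x)/2\big),\qquad\xi_{x,w}=\big(\theta(x)/w,\ \theta'(x),\ 0\big).
\]
The linear map $D_{x,w}$ has determinant $g''(x)/2$. Suppose that $u=(x-x_i)/w\in[-1,1]$, and put $\lambda=\ell_{\vv_i}''(x)/2\asymp Q$. Between $x$ and $x_i$ we have $F_i''=2\lambda+O(Qw+1)$. Expanding $F_i$ at $x_i$ gives
\begin{equation}\label{cone}
D_{x,w}\vv_i-\xi_{x,w}=\lambda w\,(u^2,2u,1)+O\Big(Qw\Big(\frac{\delta^2}{w^2}+w+\frac1Q\Big)\Big).
\end{equation}
In particular the left side is $O(Qw)$.

Let $\theta=0$. A linear relation among three of the $F_i$ would express one as a combination of the other two, with nonnegative coefficients of sum $\gtrsim1$. For large $A$ this contradicts \eqref{convex}. Taking $x=x_i$ and $w=x_{i+2}-x_i$ in \eqref{cone}, we obtain
\[
1\le|\det(\vv_i,\vv_{i+1},\vv_{i+2})|\lesssim(Qw)^3.
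\]
Hence $N\lesssim Q$. For general $\theta$, the indices with $x_{i+2}-x_i\gtrsim1/Q$ number $\lesssim Q$, and the next lemma completes the proof of (i).

\begin{lemma}\label{triples}
There is $c_0>0$ such that, for $w\le c_0/Q$, the number of $i$ with $x_{i+2}-x_i\le w$ is $\lesssim Q^2w\log Q$.
\end{lemma}

\begin{proof}
By dyadic summation it suffices to count the $i$ with $w/2<x_{i+2}-x_i\le w$. An interval of length $w/2$ contains at most two such $x_i$. For such an $i$ put $x=x_i$ and
\[
\mm=(m_0,m_1,m_2)=(\vv_{i+1}-\vv_i)\times(\vv_{i+2}-\vv_i)\in\Z^3\setminus\{\mathbf 0\}.
\]
By \eqref{cone}, $D_{x,w}$ maps both factors to vectors of size $O(Qw)$. So $\mm$ is a combination of the rows of $D_{x,w}$ with coefficients $O(Q^2w^2)$. With $H_0=Q^2w$, this says that
\[
|m_0|\lesssim H_0,\qquad m_1=m_0x+b,\qquad m_2=m_0g(x)+bg'(x)+O(H_0w^2),\qquad|b|\lesssim H_0w.
\]
Since $H_0w\le c_0^2$ is small, $m_0=0$ would force $\mm=\mathbf 0$. Thus $H\le|m_0|<2H$ for one of $\lesssim\log Q$ powers of two with $1\le H\lesssim H_0$.

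Fix $H$ and put $r=H_0w/H$, so that $w\lesssim r\le c_0^2$. The rational point $(m_1/m_0,m_2/m_0)$ has abscissa $x_i+O(r)$ and lies at vertical distance $O(r^2)$ from the graph of $g$. Take three such points whose abscissae $u_1<u_2<u_3$ are separated by a large constant multiple of $r$. The errors change the area of their triangle by $O(r^2(u_3-u_1))$, so this area is
\[
\asymp(u_2-u_1)(u_3-u_2)(u_3-u_1).
\]
Being nonzero, the area is also $\gtrsim H^{-3}$. Hence $u_3-u_1\gtrsim1/H$. It follows that the abscissae, and with them the points $x_i$, lie in $\lesssim H$ intervals of length $O(r)$. So each $H$ accounts for $\lesssim Hr/w=H_0$ indices.
\end{proof}

\subsection{A consequence of quantitative nondivergence}
A function $\psi$ is \emph{$(C,\alpha)$-good} on an interval if
\[
|\{x\in J:|\psi(x)|<\epsilon\sup\nolimits_J|\psi|\}|\le C\epsilon^\alpha|J|
\]
for all subintervals $J$ and all $\epsilon>0$. We use two results of Kleinbock and Margulis.
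\begin{itemize}
\item Near any point, all members of a finite-dimensional space of analytic functions are $(C,\alpha)$-good with the same $C,\alpha$ \cite[Proposition 3.4]{KM}.
\item Let $J$ be an interval, $0<\varrho\le1/d$, and let $h:3^dJ\to\mathrm{GL}_d(\R)$ be continuous. Suppose that for all independent $\mm_1,\dots,\mm_j\in\Z^d$ the supremum norm of $h(x)\mm_1\wedge\dots\wedge h(x)\mm_j$ is $(C,\alpha)$-good on $3^dJ$ and has supremum at least $\varrho$ on $J$. Then the set of $x\in J$ for which $h(x)\Z^d$ has a nonzero vector shorter than $\omega$ has measure $\lesssim(\omega/\varrho)^\alpha|J|$ \cite[Theorem 5.2]{KM}.
\end{itemize}
We verify the hypotheses through Wronskians, as in \cite{Beresnevich}.

\begin{lemma}\label{qnd}
Let $R(x)$ be an invertible $d\times d$ matrix, analytic near $I$, with rows $R_0,\dots,R_{d-1}$. Suppose that $R_j=R_0^{(j)}$ for $j\le d-2$, and that the entries of $R_0$ are linearly independent functions. Then there is $\alpha>0$ with the following property. If $\omega,T_0,\dots,T_{d-1}>0$ satisfy $T_0\cdots T_{j-1}\lesssim\omega^j$ for $1\le j\le d$, then
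\[
|\{x\in I:\text{ some }\mm\in\Z^d\setminus\{\mathbf 0\}\text{ has }|R_j(x)\mm|\le T_j\text{ for all }j\}|\lesssim\omega^\alpha.
\]
\end{lemma}

\begin{proof}
Take $h(x)=\diag(\omega/T_j)R(x)$, and cover $I$ by finitely many short intervals $J$. The coordinates of $h\mm_1\wedge\dots\wedge h\mm_j$ lie in a fixed finite-dimensional space of analytic functions. So they are uniformly good, and so is the maximum of their moduli.

For $j<d$ the first coordinate is $\omega^j/(T_0\cdots T_{j-1})\gtrsim1$ times the Wronskian of $R_0\mm_1,\dots,R_0\mm_j$. The Wronskian of independent analytic functions does not vanish identically. By compactness of the Grassmannian, its supremum on $J$ is $\gtrsim\|\mm_1\wedge\dots\wedge\mm_j\|\ge1$. For $j=d$ we use $|\det h|\gtrsim1$. The second quoted result now applies with $\varrho\asymp1$.
\end{proof}

\subsection{Proof of part (ii)}
Let $\gamma\in(0,\frac12]$ be small in terms of $\eta$, and put
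\[
K=Q^\gamma,\qquad w=K/Q,\qquad\epsilon=Q^{-\eta/2},\qquad\Delta(X,Y,Z)=Y^2-4XZ.
\]
Then $w\le\epsilon^2$, and the error term in \eqref{cone} is $O(K\epsilon^2)$. Call $x\in I$ \emph{bad} if one of the following holds.
\begin{itemize}
\item[(B1)] The lattice $D_{x,w}\Z^3$ has a nonzero vector shorter than $K^{-1/4}$.
\item[(B2)] There are a nonzero quadratic form $\Phi$ with integer coefficients and a real number $a$ with $|a|\le1/\epsilon$, such that all coefficients of $\Phi\circ D_{x,w}^{-1}-a\Delta$ are at most $\epsilon$ in modulus.
\end{itemize}

\begin{lemma}\label{bad}
The set of bad points has measure $\lesssim Q^{-2c}$ for some $c\in(0,\gamma/4]$.
\end{lemma}

\begin{proof}
For (B1), apply Lemma~\ref{qnd} to $(1,x,g(x))$ and its first two derivatives, with $\omega=K^{-1/4}$ and $(T_0,T_1,T_2)=\omega(w,1,2/w)$.

For (B2), define linear functionals $a,c_0,\dots,c_4$ of $\Phi$, analytic in $x$, by
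\[
\Phi\circ D_{x,1}^{-1}=a\Delta+c_0Z^2+c_1YZ+c_2XZ+c_3XY+c_4X^2.
\]
Passing from $D_{x,1}$ to $D_{x,w}$ replaces $(X,Y,Z)$ by $(wX,Y,Z/w)$. So (B2) implies $|a|\lesssim1/\epsilon$ and $|c_j|\lesssim\epsilon w^{2-j}$.

The vector $\Gamma(x)=D_{x,1}^{-1}(0,0,1)$ represents the tangent line at $x$, and
\[
D_{x,1}\Gamma(x+u)=\big(u^2+O(u^3),\ -2u+O(u^2),\ 1+O(u)\big).
\]
On this vector $\Delta$ is $O(u^3)$, while the monomial attached to $c_j$ vanishes to order exactly $j$ in $u$. Put $R_j(x)\Phi=\frac{d^j}{dx^j}\Phi(\Gamma(x))$ for $0\le j\le4$, and $R_5(x)\Phi=a$. For $j\le4$, then, $R_j\Phi$ is a nonzero constant times $c_j$, plus a bounded combination of $c_0,\dots,c_{j-1}$ and, only when $j\ge3$, of $a$. Hence $R$ is invertible. Since $1/\epsilon\le\epsilon/w$, (B2) implies $|R_j\Phi|\le T_j$ with
\[
(T_0,\dots,T_5)\asymp(\epsilon w^2,\ \epsilon w,\ \epsilon,\ \epsilon/w,\ \epsilon/w^2,\ 1/\epsilon).
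\]
The graph of $g$ is not a conic, so its dual curve $\Gamma$ lies on no conic. This means that the entries of $R_0$ are independent. Lemma~\ref{qnd} applies with $d=6$ and $\omega=\epsilon^{2/3}$.
\end{proof}

\begin{lemma}\label{good}
An interval $J\subset I$ of length at most $w$ that contains a point which is not bad contains $\lesssim K^{3/4}$ of the $x_i$.
\end{lemma}

\begin{proof}
Let $x\in J$ not be bad, and write $D=D_{x,w}$, $\xi=\xi_{x,w}$. Below, $C$ denotes absolute constants. As (B1) fails, a reduced basis of $D\Z^3$ gives $U\in\mathrm{GL}_3(\Z)$ such that $E=DU$ satisfies $\|E\|\lesssim K^{1/2}$ and $\|E^{-1}\|\lesssim K^{1/4}$. Fix an index $i_0$ with $x_{i_0}\in J$. For $x_i\in J$ put
\[
\zz_i=U^{-1}(\vv_i-\vv_{i_0})\in\Z^3,\qquad P(\zz)=\Delta(E\zz+D\vv_{i_0}-\xi).
\]
By \eqref{cone}, $|\zz_i|\lesssim K^{5/4}$ and $|P(\zz_i)|\lesssim K^2\epsilon^2$.

Let $V$ be the space of real polynomials of degree at most two that vanish at all the $\zz_i$. It is the kernel of an integer matrix with ten columns and entries $\lesssim K^{5/2}$. Apply Cramer's rule to a nonsingular minor of maximal size. This shows that $V$ has a basis of integer polynomials with coefficients $\lesssim K^C$. It also shows that changing the coefficients of $P$ by $O(K^C\epsilon^2)$ produces some $P_1\in V$. The quadratic part of $P_1\circ E^{-1}$ is $\Delta+O(K^C\epsilon^2)$. For small $\gamma$ it has rank three, so $P_1$ is irreducible over $\mathbb C$.

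Suppose that $\dim V=1$. As $P_1$ has a coefficient of size $\gtrsim K^{-1/2}$, the polynomial $aP_1$ has integer coefficients for some $0<|a|\lesssim K^C$. The quadratic part $\Phi$ of $aP_1\circ U^{-1}$ is then a nonzero integer form with
\[
\Phi\circ D^{-1}=a\Delta+O(K^C\epsilon^2).
\]
For small $\gamma$ we have $K^C=o(1/\epsilon)$, so (B2) holds. This is a contradiction.

Hence $V$ contains a polynomial $P_2$ coprime to $P_1$. By B\'ezout's theorem, the $\zz_i$ lie on at most four irreducible curves of degree at most four. A line contains at most two of them. Any other of these curves projects, with at most four points in each fibre, into an irreducible curve of degree $d\in\{2,3,4\}$ in a coordinate plane. By \cite{BP}, such a plane curve has $O(X^{1/d+\epsilon'})$ integer points in a square of side $X$, with a constant depending only on $d$ and $\epsilon'>0$. So there are $\lesssim(K^{5/4})^{3/5}=K^{3/4}$ points $\zz_i$.
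\end{proof}

Now cut $I$ into intervals of length between $w/2$ and $w$. Those to which Lemma~\ref{good} applies contain $\lesssim K^{3/4}/w\le Q^{1-c}$ of the $x_i$ in total. By Lemma~\ref{bad} there are $\lesssim Q^{-2c}/w$ other intervals. Each contains $\lesssim wQ^{1+c}$ points $x_i$ with $x_{i+2}-x_i>Q^{-1-c}$. By Lemma~\ref{triples}, the remaining indices number $\lesssim Q^{1-c}\log Q$. Thus $N\lesssim Q^{1-c}\log Q$, and (ii) follows on decreasing $c$. \qed

\section{Proof of Theorem \ref{thm2}}\label{dev}

Here $k=n-1$. Proper analytic subsets of $\MM$, or of a connected coordinate patch, have dimension at most $k-1$. They are null for all the measures in question, and we discard them freely. If $\MM$ is not developable, Theorem~\ref{thm1}(b) gives all three assertions. So we assume that $\rk=1$ outside a proper analytic subset.

\subsection{Coordinates along the rulings}
After permuting the coordinates, $\MM$ is locally a graph $x_n=g(x_1,\yy)$, with $\yy\in\R^{k-1}$ and $g_{11}\ne0$. Subscripts on functions denote derivatives. Take $t=g_1$ and $\yy$ as coordinates, and let $\phi(t,\yy)=tx_1-g$ be the partial Legendre transform. Then
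\[
x_1=\phi_t,\qquad x_n=t\phi_t-\phi,\qquad\phi_{tt}=\frac1{g_{11}},\qquad\phi_{\yy\yy}=\frac{g_{1\yy}\otimes g_{1\yy}}{g_{11}}-g_{\yy\yy}=0.
\]
The last equality holds because $\nabla^2g$ has rank one. So $\phi$ is affine in $\yy$.

We work on a small box $B=I\times Y$, and assume that all local conditions hold on $I'\times Y$ for a slightly larger interval $I'$. If $k=1$, then $Y$ is a point, of measure one. The \emph{slice} at $\yy$ is the graph of $g(\cdot,\yy)$.

\begin{lemma}\label{slices}
If the functions $\phi_{tt}(\cdot,\yy)$, for rational $\yy\in Y$, are all proportional, then $\MM$ is a cone over a planar curve. If the slices at all rational $\yy\in Y$ lie on conics, then $\MM$ is a cone over a conic.
\end{lemma}

\begin{proof}
In the first case, fix $\yy_0\in Y$. Then $\phi(t,\yy)=L(\yy)\phi(t,\yy_0)+A_1(\yy)t+A_2(\yy)$ with affine functions $L>0$, $A_1$, $A_2$. So $\MM$ is locally defined by the condition that
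\[
\Big(\frac{x_1-A_1(\yy)}{L(\yy)},\ \frac{x_n+A_2(\yy)}{L(\yy)}\Big)
\]
lies on the slice at $\yy_0$. It is therefore a cone over that slice.

For the second case, note that the graph of $\phi(\cdot,\yy)$ is the dual curve of the slice, so it is a conic too. By Monge's differential equation for conics, $|\phi_{tt}(\cdot,\yy)|=P_\yy^{-3/2}$ for a polynomial $P_\yy$ of degree at most two. This extends to all $\yy\in Y$ by continuity.

Let $\yy$ run over a segment $[\yy_0,\yy_1]$. Then $P_\yy^{-3/2}$ is the corresponding convex combination of $P_{\yy_0}^{-3/2}$ and $P_{\yy_1}^{-3/2}$. By analytic continuation, every complex root of $P_\yy$ is a root of $P_{\yy_0}P_{\yy_1}$. So there are only finitely many $P_\yy$ up to scalars, and two different convex combinations are proportional. This forces $\phi_{tt}(\cdot,\yy_0)$ and $\phi_{tt}(\cdot,\yy_1)$ to be proportional, and the first case applies.
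\end{proof}

Let $\qq=(q_1,\qq',q_n)$ with $Q=\|\qq\|$ large, and put $\rho=\rho_\qq$. On $\MM$ the function $F=\qq\cdot\xx-\theta$ satisfies
\begin{equation}\label{Ft}
F=(q_1+q_nt)\phi_t-q_n\phi+\qq'\cdot\yy-\theta,\qquad F_t=\phi_{tt}\,(q_1+q_nt-\chi),
\end{equation}
where $\chi=\theta_t/\phi_{tt}$. After discarding another analytic subset and shrinking the box, we are in one of three cases. In the first two, $\ee$ is a fixed direction in the $\yy$-space.
\begin{itemize}
\item[] \textbf{Case 1:} $|\partial_\ee^2\theta|\gtrsim1$.
\item[] \textbf{Case 2:} $\theta_{\yy\yy}\equiv0$ and $|\partial_\ee\chi|\gtrsim1$.
\item[] \textbf{Case 3:} $\theta_{\yy\yy}\equiv0$ and $\chi_\yy\equiv0$.
\end{itemize}
Case 3 always holds when $\theta$ is constant. It also holds when $k=1$, and there we use only that $\theta\in C^2$.

If $|q_n|\le cQ$ for a small constant $c$, then $|\nabla F|\gtrsim Q$, as one sees in the coordinates $(x_1,\yy)$. Otherwise $q_1+q_nt-\chi$ has $t$-derivative of size $\asymp Q$. In either event $F/Q$ satisfies \eqref{sublevel} with $\nu=1$. By Lemma~\ref{cover}(ii) with $b=1/Q$, the set
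\[
\{\dist(F,\Z)<\Psi(\qq),\ |\nabla F|>1\}
\]
has a cover of $f$-cost $\lesssim QG(\rho)$. This is summable in each part of the theorem. It remains to deal with the set $W^*$ of points that lie in
\[
S(p,\qq)=\{(t,\yy)\in B:\ |F-p|<\Psi(\qq),\ |\nabla F|\le1\}
\]
for infinitely many $(p,\qq)$.

\subsection{Forms with small gradient}
Suppose that some $S(p,\qq)$ is nonempty. Then $|q_n|\asymp Q$, and $-q_1/q_n$ is within $O(1/Q)$ of $I$. By \eqref{Ft}, for each $\yy\in Y$ the function $F_t$ has a unique zero $\tau(\yy)=-q_1/q_n+O(1/Q)$ in $I'$. Let $V(\yy)=F(\tau(\yy),\yy)$ be the critical value. Then
\begin{equation}\label{morse}
|F_t|\asymp Q|t-\tau(\yy)|,\qquad|F-V(\yy)|\asymp Q(t-\tau(\yy))^2.
\end{equation}
Implicit differentiation, together with $F_{\yy\yy}=-\theta_{\yy\yy}$, gives
\begin{equation}\label{crit}
\nabla\tau=\frac{\chi_\yy}{q_n-\chi_t},\qquad\nabla V=F_\yy,\qquad\nabla^2V=-\theta_{\yy\yy}-\frac{\phi_{tt}\,\chi_\yy\otimes\chi_\yy}{q_n-\chi_t},
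\end{equation}
where the right sides are evaluated at $(\tau(\yy),\yy)$.

The sets $S(p,\qq)$ lie in the strip $|t-\tau(\yy)|\lesssim1/Q$, where $F_{t\yy}=O(1)$. So $\nabla V=O(1)$ at one point of $Y$, and by \eqref{crit} on all of $Y$. Hence $F$ varies by $O(1)$ on the strip, and only $O(1)$ values of $p$ occur for each $\qq$.

Let numbers $0<\delta_j\le2^{-j}$ be given, and write $\delta=\delta(\qq)=\delta_j$ when $2^j\le Q<2^{j+1}$. In Case 3, \eqref{crit} shows that $\tau$ is constant and $V$ is affine. We call a pair with $S(p,\qq)\neq\emptyset$ \emph{exceptional} if Case 3 holds and
\[
\max_Y|V-p|\le Q\delta^2,\qquad\rho\le\delta^2.
\]
For an exceptional pair, \eqref{morse} shows that $S(p,\qq)$ lies in a slab $|t-\tau|\lesssim\delta$.

\begin{lemma}\label{nonexc}
Let $0<\sigma<1$, or $0<\sigma\le1$ in Case 3. If $(p,\qq)$ is not exceptional, then $S(p,\qq)$ has a cover whose cost for $\HH^{k-1+\sigma}$ is $\lesssim(\rho/\delta)^\sigma$.
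\end{lemma}

\begin{proof}
Put $h=(F-p)/Q$ and $Z(\beta)=\{|h|\le\beta^2,\ |\nabla h|\le\beta\}\subset B$. By \eqref{morse},
\[
|Z(\beta)|\lesssim\beta\,a(\beta),\qquad a(\beta)=|\{\yy\in Y:|V(\yy)-p|\le CQ\beta^2\}|,
\]
for a constant $C$. In Cases 1 and 2, \eqref{crit} gives $|\partial_\ee^2V|\gtrsim1/Q$. Integrating over lines parallel to $\ee$, we get $a(\beta)\lesssim Q\beta\lesssim\beta/\delta$. In Case 3, if $\max|V-p|>Q\delta^2$, then $a(\beta)\lesssim\beta^2/\delta^2$ because $V$ is affine. If instead $\rho>\delta^2$, the same bound is trivial for $\beta\ge\sqrt\rho$. Thus
\[
|Z(\beta)|\lesssim\beta\min(1,\beta/\delta)^{\mu}\qquad(\beta\ge\sqrt\rho),
\]
with $\mu=1$ in Cases 1 and 2, and $\mu=2$ in Case 3. In all cases $\mu>\sigma$.

The set $S(p,\qq)$ is covered by $Z(\sqrt\rho)$ and the pieces $\{|h|<\rho,\ \beta/2<|\nabla h|\le\beta\}$, where $\beta=2^i\sqrt\rho\lesssim1$ and $i\ge1$. For each piece cut $B$ into boxes of side $\asymp\beta$, as in Lemma~\ref{cover}. The boxes that meet the piece lie in $Z(C'\beta)$ for a constant $C'$, so there are $\lesssim\beta^{1-k}\min(1,\beta/\delta)^\mu$ of them.

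On such a box $|\nabla h|\lesssim\beta$, and one partial derivative has size $\asymp\beta$. So the $(\rho/\beta)$-neighbourhood of $\{|h|<\rho\}$ in the box lies in $\{|h|\lesssim\rho\}$, which has measure $\lesssim\beta^{k-1}\rho/\beta$. By the volume bound, each box costs $\lesssim\beta^{k-1}(\rho/\beta)^\sigma$. The same estimates hold for $Z(\sqrt\rho)$ with $\beta=\sqrt\rho$, using the boxes themselves as the cover. The total cost is
\[
\lesssim\sum_\beta\min(1,\beta/\delta)^\mu(\rho/\beta)^\sigma\lesssim(\rho/\delta)^\sigma.\qedhere
\]
\end{proof}

Let $N_j$ be the least number of intervals of length $\delta_j$ that cover the values $\tau$ of all exceptional pairs with $2^j\le\|\qq\|<2^{j+1}$. A slab of width $O(\delta_j)$ has a cover of cost $\lesssim\delta_j^\sigma$. So, for $\sigma$ as in Lemma~\ref{nonexc},
\begin{equation}\label{criterion}
\HH^{k-1+\sigma}(W^*)=0\qquad\text{if}\qquad\sum_\qq\Big(\frac{\rho_\qq}{\delta(\qq)}\Big)^\sigma+\sum_jN_j\delta_j^\sigma<\infty.
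\end{equation}

Let $\yy_0\in Y$ be rational, with common denominator $m$. On the slice at $\yy_0$ we have
\[
m(F-p)=\ell_\vv(x_1)-m\theta,\qquad\vv=m\,(\qq'\cdot\yy_0-p,\ q_1,\ q_n)\in\Z^3.
\]
For an exceptional pair, the point $x_1=\phi_t(\tau,\yy_0)$ therefore belongs to the set $T(2^j,\delta_j)$ of Section~\ref{count}, formed with this slice, the shift $m\theta$ and a suitable $C_0$. The map $t\mapsto\phi_t(t,\yy_0)$ is bi-Lipschitz, so
\begin{equation}\label{Nj}
N_j\lesssim N(2^j,\delta_j).
\end{equation}

\subsection{Conclusion}
\begin{proof}[Proof of (c)]
Take $\delta_j=(2^jj^\kappa)^{-1/\sigma}$. The first sum in \eqref{criterion} converges by \eqref{logseries}. By \eqref{Nj} and Proposition~\ref{prop}(i), the terms of the second are $\lesssim j^{1-\kappa}$, and $\lesssim j^{-\kappa}$ when $\theta=0$.
\end{proof}

\begin{proof}[Proof of (a)]
By Lemma~\ref{slices} we may choose $\yy_0$ so that its slice does not lie on a conic. Fix $\eta\in(0,\frac12]$ with $(1+\eta)\sigma<1$, and let $c$ be given by Proposition~\ref{prop}(ii). Choose $0<\epsilon<c$ with $(1+\eta)\sigma\le1-\epsilon$. Put
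\[
A=\frac{2(n+2)}\sigma,\qquad\sigma'=\sigma-\frac\epsilon{2A}\ge\frac\sigma2,\qquad\delta_j=2^{-j(1-\epsilon)/\sigma'}\le2^{-j(1+\eta)}.
\]
We apply \eqref{criterion} with $\sigma'$ in place of $\sigma$. The terms of the second sum are $\lesssim2^{j(\epsilon-c)}$.

The terms of the first sum are at most $Q^{1-\epsilon}\rho^{\sigma'}$. If $\rho<Q^{-A}$, this is at most $Q^{-n-1}$. Otherwise we use that $G(\rho)\ge\rho^{\sigma+\epsilon/(2A)}$ for large $Q$, which gives
\[
Q^{1-\epsilon}\rho^{\sigma'}\le Q^{1-\epsilon}\rho^{-\epsilon/A}G(\rho)\le QG(\rho).
\]
Both sums converge, so $\HH^{k-1+\sigma'}(W^*)=0$. Since $f(r)\le r^{k-1+\sigma'}$ for small $r$, also $\HH^f(W^*)=0$.
\end{proof}

\begin{proof}[Proof of (b)]
We are in Case 3, with $\tau=-q_1/q_n$. Take $\sigma=1$ and $\delta_j=2^{-j}$. The first sum in \eqref{criterion} is $\lesssim\sum\Psi(\qq)$. Writing now $Q=2^j$, it suffices to prove $N_j\lesssim Q^{1-c}$ for some $c>0$.

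By Lemma~\ref{slices} there are rational $\yy_0,\yy_1\in Y$, with common denominator $m$, such that the coordinates of
\[
\Gamma(t)=\big(-t,\ 1,\ \phi(t,\yy_0),\ \phi(t,\yy_1)\big)
\]
are linearly independent. After discarding finitely many values of $t$ and shrinking $I'$, we may assume that their Wronskian has no zero on $I'$. Define a row vector by $R_0(t)\zz=\det(\Gamma,\Gamma',\Gamma'',\zz)$, and put $R_i=R_0^{(i)}$. Then $R_i\Gamma^{(l)}$ is zero for $i+l\le2$ and nonzero for $i+l=3$. In particular $R_0,\dots,R_3$ are independent at each point.

Evaluating $V-p$ at $\yy_0$ and $\yy_1$ shows that an exceptional pair satisfies
\[
(q_1,\ q_n,\ \qq'\cdot\yy_0-p,\ \qq'\cdot\yy_1-p)=q_n\Gamma(\tau)+(0,0,\theta,\theta)+O(1/Q).
\]
Cut $I'$ into intervals of length $\asymp w=Q^{-9/10}$. Suppose that one of them, $J$, contains two different exceptional values $\tau$. Subtract the two vectors above and multiply by $m$. We obtain $\zz\in\Z^4\setminus\{\mathbf 0\}$ such that, for every $t\in J$,
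\[
\zz=O(Q)\Gamma(t)+O(Qw)\Gamma'(t)+O(Qw^2).
\]
Hence $|R_i(t)\zz|\le T_i$ with $(T_0,\dots,T_3)\asymp(Q^{-4/5},Q^{-4/5},Q^{1/10},Q)$. By Lemma~\ref{qnd} with $\omega=Q^{-1/8}$, such intervals have total length $\lesssim Q^{-\alpha/8}$. Every other interval contains at most one exceptional value. So $N_j\lesssim Q^{1-\alpha/8}+Q^{9/10}$.
\end{proof}

\section{The exceptional hypersurfaces}

We prove Theorem~\ref{thm3} and then give two examples.

\subsection{Cones over conics}
For the parabola, the failure of the convergence part is due to \cite{HSS2}. The point of the following construction is that it gives the exact power of the logarithm.

\begin{proof}[Proof of Theorem \ref{thm3}(a)]
An open part of $\MM$ has an equation $L_0L_2=L_1^2$ with independent affine functions $L_i$. If their linear parts are independent, an affine map turns them into coordinates. Otherwise $\MM$ is a cylinder over an ellipse, a hyperbola or a parabola, and an affine map brings the equation to one of
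\[
(1-x_1)(1+x_1)=x_2^2,\qquad x_1x_2=1,\qquad x_2=x_1^2.
\]
So on some affine image $\MM'$ the $L_i$ have integer coefficients. Choose a coordinate box $J\times Y$ on $\MM'$ on which $|L_0|\asymp1$ and whose first coordinate is $t=L_1/L_0$.

For integers $a$ and $b\ge3$ with $a/b\in J$, we have on this box
\[
a^2L_0-2abL_1+b^2L_2=b^2L_0\,(t-a/b)^2.
\]
The left side is an integer form $\qq_{a,b}\cdot\xx-p$. For $u\in J$ the nonzero affine function $u^2L_0-2uL_1+L_2$ has a zero, so it is not constant. By compactness, $\|\qq_{a,b}\|\asymp b^2$. Put
\[
r_b=(b^2\log b\log\log b)^{-1/\sigma},\qquad\Psi(\qq)=C\max\{b^2r_b^2:\qq_{a,b}=\qq\},
\]
with $C$ a large constant and $\Psi=0$ at all other vectors. The series \eqref{logseries} with $\kappa=1$ is
\[
\lesssim\sum_bb^3(\log b)\,r_b^{2\sigma}=\sum_b\frac1{b\log b\,(\log\log b)^2}<\infty.
\]
On the other hand, $r_b$ decreases and $\sum br_b^\sigma=\infty$. By Jarn\'ik's theorem \cite{Jarnik}, the interior points $t$ of $J$ with $|t-a/b|<r_b$ infinitely often form a set of infinite $\HH^\sigma$-measure. Its product with $Y$ lies in $W^0_{\MM'}(\Psi)$ and has infinite $\HH^s$-measure.
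\end{proof}

\subsection{Cones over planar curves}
\begin{proof}[Proof of Theorem \ref{thm3}(b)]
After an affine map of $\R^n$ and a projective change of $\mathcal C$, the triple $(L_0,L_1,L_2)$ is $(x_3,x_1,x_2)$ or $(1,x_1,x_2)$. An open part of $\MM$, on which $|L_0|\asymp1$, is then given by $L_2/L_0=g(x)$, where $x=L_1/L_0$ ranges over a bounded interval. Put
\[
u(x)=\begin{pmatrix}1&x&g(x)\\0&1&g'(x)\\0&0&1\end{pmatrix},\qquad d_w=\diag(1/w,1,w).
\]
Call $u\in\mathrm{SL}_3(\R)$ \emph{typical} if every unimodular lattice is a limit point of $d_wu\Z^3$ as $w\to0$. By Moore's ergodicity theorem \cite{Moore}, almost every $u$ is typical. If $l$ is lower triangular, then $d_wld_w^{-1}$ converges, so $lu$ is typical exactly when $u$ is. Hence almost every upper unipotent matrix is typical.

The affine map $(L_1,L_2)\mapsto(L_1+cL_0,\ L_2+bL_1+aL_0)$ changes the entries $x$, $g$, $g'$ of $u(x)$ into $x+c$, $g+bx+a$, $g'+b$. By Fubini's theorem we can choose $(a,b,c)$ so that, on the image $\MM'$, the matrix $u(x)$ is typical for almost every $x$. We keep the letters $x$ and $g$ for $\MM'$.

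Let $u(x)$ be typical and $\epsilon>0$. There are arbitrarily small $w$ and $\vv\in\Z^3$ with
\[
|\ell_\vv(x)|<\epsilon^2w,\qquad|\ell_\vv'(x)|<\epsilon,\qquad1<wv_2<2.
\]
Then $|\ell_\vv|\lesssim\epsilon|J|$ on $J=[x-\epsilon w,x+\epsilon w]$. For each $\epsilon=2^{-m}$, Vitali's covering theorem gives a disjoint family of such intervals, with $w<\epsilon$, that covers almost every $x$.

To each chosen interval attach the integer form $v_0L_0+v_1L_1+v_2L_2$, which equals $L_0\ell_\vv(x)$ on $\MM'$. Let $\Psi(\qq)$ be the sum of $C\epsilon|J|$ over all chosen intervals whose form has linear part $\qq$, where $C$ is a large constant. Then $\sum\Psi(\qq)\lesssim\sum_m2^{-m}<\infty$. Almost every $x$ lies in a chosen interval for every $m$, and the corresponding vector has $v_2>2^m$. So almost every point of an open part of $\MM'$ lies in $W^0_{\MM'}(\Psi)$.
\end{proof}

\subsection{Developable hypersurfaces}
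\begin{proof}[Proof of Theorem \ref{thm3}(c)]
Use the coordinates $(t,\yy)\in I\times Y$ of Section~\ref{dev}, with $|I|<1$. Identify affine functions on $\R^n$ with their coefficient vectors in $\R^{n+1}$. The function
\[
\Gamma_t=tx_1-x_n-\phi(t,\yy)
\]
is affine, and its value at the point $(t',\yy)$ of $\MM$ is $O((t-t')^2)$. Let $V$ be the smallest rational subspace containing all $\Gamma_t$. By analyticity, for all but countably many $t$ the vector $\Gamma_t$ lies in no smaller rational subspace. Call such $t$ \emph{generic}. For generic $t$ and any $\Lambda$, Kronecker's theorem shows that the vectors $\vv-\lambda\Gamma_t$ with $\vv\in V\cap\Z^{n+1}$ and $\lambda>\Lambda$ are dense in $V$.

We construct families $\mathcal I_m$ of $N_m$ disjoint closed intervals of length $r_m$, and smooth maps $\xi_m:I\to V$ that are constant on each interval of $\mathcal I_m$. Start with $\mathcal I_0=\{I\}$ and $\xi_0=0$.

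Given $\mathcal I_m$, cut its intervals into parts of a common length $d_{m+1}\le r_m^2$. In the interior of each part choose a generic $t$ and a smooth function $b$, supported in that interior and equal to $1$ near $t$. Then choose $\vv$ and $\lambda$ for each part so that
\[
\xi_{m+1}=\xi_m+\sum_{\text{parts}}b\cdot\big(\vv-\lambda\Gamma_t-\xi_m(t)\big)
\quad\text{satisfies}\quad\|\xi_{m+1}-\xi_m\|_{C^m}\le2^{-m}r_m^2.
\]
Taking the numbers $\lambda$ large, we ensure that the linear parts $\qq$ of all vectors $\vv$ chosen so far are distinct, and that $\|\qq\|\asymp\lambda$. Let $Q_{m+1}$ be the largest new $\|\qq\|$. Let $\mathcal I_{m+1}$ consist of the intervals of length
\[
r_{m+1}\le2^{-m}\min(d_{m+1},1/Q_{m+1})
\]
centred at the chosen points, with $r_{m+1}$ so small that $b=1$ on each of them.

The maps $\xi_m$ converge to a smooth map $\xi$. Let $\theta(t,\yy)$ be the value of the affine function $\xi(t)$ at the point $(t,\yy)$, and extend $\theta$ smoothly to $\MM$. If $J\in\mathcal I_m$, $m\ge1$, has data $t,\vv,\lambda,\qq$, then on $J\times Y$
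\[
\vv-\theta=\lambda\Gamma_t+\xi_m-\xi=O(\|\qq\|r_m^2).
\]
Put $\Psi(\qq)=C\|\qq\|r_m^2$ for these $\qq$, and $\Psi=0$ elsewhere. Then $\Psi\to0$. For large $C$ the set $\WWW$ contains $\mathcal K\times Y$, where $\mathcal K$ is the Cantor set defined by the families $\mathcal I_m$.

Define
\[
G(r)=\frac1{N_{m+1}}\ \text{ on }[r_{m+1},d_{m+1}],\qquad G(r)=\frac r{N_mr_m}\ \text{ on }[d_{m+1},r_m],
\]
and $G(r)=r/r_0$ for $r\ge r_0$. Since $N_{m+1}d_{m+1}=N_mr_m\to0$, the function $f(r)=r^{k-1}G(r)$ is continuous and admissible. Give each interval of $\mathcal I_m$ the mass $1/N_m$. An interval of length $r\in[r_{m+1},r_m]$ then has mass
\[
\lesssim(1+r/d_{m+1})/N_{m+1}\lesssim G(r).
\]
The mass distribution principle gives $\HH^f(\mathcal K\times Y)>0$. However, the vectors of level $m$ contribute to \eqref{series} at most
\[
N_mQ_mG(Cr_m^2)\lesssim Q_mr_m\lesssim2^{-m}.
\]
So \eqref{series} converges.
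\end{proof}

\subsection{Two examples}
\begin{example}\label{circles}
Affine images cannot be left out of Corollary~\ref{class}(iii). Let $\theta=0$ and $0<s<1$. On the circle $x_1^2+x_2^2=1$ the convergence part for $\HH^s$ fails, by the proof of Theorem~\ref{thm3}(a). On the circle $x_1^2+x_2^2=3$ it holds. Indeed, an exceptional pair would satisfy
\[
|p^2-3(q_1^2+q_2^2)|\lesssim Q^2\delta^2.
\]
The left side is a positive integer, so this is impossible for large $Q$ when $\delta\lesssim Q^{-1-\eta}$. The proof of Theorem~\ref{thm2}(a) therefore applies, with $N_j=0$ for large $j$.
\end{example}

\begin{example}\label{cubic}
Corollary~\ref{dim} does not extend to codimension two. Let $\MM=\{(x,x^2,x^3):0<x<1\}$ and $0<\sigma<1$. Put
\[
\Psi(3a^2b,\,-3ab^2,\,b^3)=b^{3-6/\sigma}\qquad(0\le a\le b,\ b\ge1),
\]
and $\Psi=0$ elsewhere. The forms $(bx-a)^3$ show that $W^0_\MM(\Psi)$ contains every point with $|x-a/b|<b^{-2/\sigma}$ infinitely often. By Jarn\'ik's theorem its dimension is at least $\sigma$. But for $f(r)=r^s$ the series \eqref{series} is $\asymp\sum_bb^{4-6s/\sigma}$, which converges for all $s>5\sigma/6$.
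\end{example}

\end{document}
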